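# Global well-posedness of the Vlasov–Poisson and Vlasov–Poisson–Fokker–Planck systems in a stochastic electric field, without finite energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedrossian and Papathanasiou proved local well-posedness for the Vlasov–Poisson(–Fokker–Planck) system on $\mathbb T^d\times\mathbb R^d$, $d\le3$, forced by a white-in-time electric field. We prove that all their solutions with nonnegative data are global, for every collision frequency $\nu\ge0$. We also prove global existence and pathwise uniqueness for all measurable data with $0\le f_0\le C\langle v\rangle^{-p}$, $p>d$. Both theorems allow infinite kinetic energy. On $\mathbb T^3$ this appears to be new even without noise.

## 1. Introduction

Let $1\le d\le3$, $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, $\nu\ge0$ and $\kappa=\pm1$. Let $\beta^k$ be independent Brownian motions on a stochastic basis satisfying the usual conditions. The forcing is $W_t(x)=\sum_ka_k(x)\beta^k_t$, where the vector fields $a_k$ satisfy

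$$\sum_k\|a_k\|_{H^4(\mathbb T^d)}^2<\infty. \tag{1.1}$$

With $D_k=a_k(x)\cdot\nabla_v$, the system in Itô form is

$$df+\big(v\cdot\nabla_xf+E[f]\cdot\nabla_vf\big)dt+\sum_kD_kf\,d\beta^k=\Big(\nu\nabla_v\cdot(\nabla_vf+vf)+\tfrac12\sum_kD_k^2f\Big)dt. \tag{1.2}$$

Here $\rho[f]=\int f\,dv$, $E[f]=\kappa\nabla(-\Delta)^{-1}(\rho[f]-\bar\rho)$, and $\bar\rho$ is the mean of $\rho[f]$. We write

$$\|f\|_{H^s_\mu}^2=\sum_{|\gamma|\le s}\iint|\partial^\gamma_{x,v}f|^2\langle v\rangle^\mu\,dx\,dv,\qquad L^2_\mu=H^0_\mu .$$

### Previous results

**Theorem BP** ([BP, Theorem 1.3]). *Let $s_0>d/2+1$ be an integer, let $m_0>d$, and let $\sigma>s_0$, $m>m_0$ be integers. Let $a_k=\sigma_ke_k$, where $(e_k)$ is the real Fourier basis and $\sum_k|k|^{2\sigma+10}\sigma_k^2<\infty$. Let $f_0$ be $\mathcal F_0$-measurable and a.s. in $H^\sigma_m$. Then (1.2) has a unique maximal pathwise solution. That is, there are positive stopping times $\tau_n\uparrow\xi$ such that $f(\cdot\wedge\tau_n)\in C([0,\infty);H^\sigma_m)$, $f$ solves (1.2) up to $\tau_n$, and*

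$$\sup_{t\le\tau_n}\|f_t\|_{H^{s_0}_{m_0}}\ge n\quad\text{on }\{\xi<\infty\}. \tag{1.3}$$

The sign $\kappa$ and the total mass play no role in that theorem; see [BP, Remark 1.5]. Global existence is left open in [BP], as is a theory of bounded solutions [BP, Remark 1.8]. Flandoli and Luo [FL] constructed weak solutions on $\mathbb T^3$ for $\nu=0$. Stochastic kinetic equations are also studied in the thesis [Pap]. I have not been able to consult its full text, so I make no priority claim for the special case $\nu>0$ with smooth, rapidly decaying data.

Without noise, global existence in three dimensions is due to Pfaffelmoser [Pf], Schaeffer [Sc] and Lions–Perthame [LP]. The periodic case is due to Batt–Rein [BR], and the case $\nu>0$ to Bouchut [Bo]. Loeper [Lo] proved uniqueness for bounded density.

On $\mathbb T^3$, velocity moments were shown to propagate for order $>14/3$ by Pallard [Pal], $>3$ by Chen–Chen [CC], and $>2$ by Wang [Wa]. Wu [Wu] reaches order $>2$ with velocity diffusion and gyroscopic forces. All these existence results assume finite kinetic energy. Classical solutions with infinite energy were obtained by Chen–Zhang [CZ] and Grass [Gr], but in the whole space.

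### New results

**Theorem A.** *Under the hypotheses of Theorem BP, suppose that $f_0\ge0$ a.s. Then $\xi=\infty$ a.s. Thus (1.2) has a unique global pathwise solution in $C([0,\infty);H^\sigma_m)$, for every $\nu\ge0$ and both signs of $\kappa$.*

For example, when $d=3$ the datum $(2+\cos x_1)\langle v\rangle^{-4}\in H^\sigma_4$ is covered, although even its first velocity moment is infinite.

Put $\|f\|_*=\|f\|_{L^2}+\|f\|_{L^\infty_xL^1_v}$. A *bounded-density solution* is an adapted process, weakly continuous in $L^2$, which satisfies (1.2) in distributions and for which $\|f_t\|_*$ is a.s. locally bounded in time.

**Theorem B.** *Assume (1.1). Let $f_0$ be deterministic and measurable, with $0\le f_0\le M_0\langle v\rangle^{-p}$ for some $p>d$. For every $\nu\ge0$ and $\kappa=\pm1$, equation (1.2) has a global bounded-density solution, unique up to indistinguishability. It is nonnegative, and $\sup_{t\le T}\|\langle v\rangle^pf_t\|_\infty<\infty$ a.s. for every $T$.*

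The range $p>d$ is optimal, since $\langle v\rangle^{-d}$ has infinite mass. For $d=3$, finite energy would require $p>5$. To my knowledge the range $3<p\le5$ is new on $\mathbb T^3$ even when $W=0$ and $\nu=0$. The magnetic forcing mentioned in [BP, Remark 1.4] is not treated here.

### Method

Both theorems rest on a pathwise bound for the electric field, Proposition 3. As in [Pf, Sc, BR, Pal], we integrate the field along trajectories. Two further ideas replace the finite-energy assumption.

1. On the torus, two particles can meet many times. We show that quick returns occur only for a small set of relative directions (Lemma 5).
2. We use the energy identity only for particles that are initially slow, and treat the field of the others as an external force. This is in the spirit of Bourgain's high–low method [Bou].

To recover Sobolev regularity, we view the noise in countably many moving frames and then use a logarithmic estimate as in [BKM].

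## 2. Pathwise characteristics

### The field

We have $E[g]=\Gamma*\rho[g]$. Writing $|x|$ for the distance to $0$ on the torus, the periodic Coulomb kernel satisfies the standard bounds

$$|\Gamma(x)|\le C|x|^{1-d},\qquad\|\Gamma(\cdot-x)-\Gamma(\cdot-x')\|_{L^1}\le C\ell(|x-x'|), \tag{2.1}$$

where $\ell(r)=r\log(e+1/r)$. The function $\ell$ is increasing and concave, $\ell(r)\ge r$, and $\int_0^1dr/\ell(r)=\infty$. The first bound gives, for $d\le3$,

$$\|E[g]\|_\infty\le C\|\rho[g]\|_1^{1/d}\|\rho[g]\|_\infty^{1-1/d},\qquad\|E[g]\|_\infty\le C\|\rho[g]\|_2^{2/3}\|\rho[g]\|_\infty^{1/3}. \tag{2.2}$$

Call a measurable field $E_t(x)$ *tame* if it is bounded and has modulus of continuity $C\ell$ in $x$, uniformly in $t$. The field of a bounded density is tame.

### The flow

Fix $T_1\le T$. By (1.1) and Kolmogorov's criterion, almost every path of $W$ lies in $C([0,T_1];C^2)$ and satisfies, for some $\Lambda<\infty$,

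$$W_0=0,\qquad\|W_t-W_s\|_{C^1}\le\Lambda|t-s|^{1/3}. \tag{2.3}$$

For such a path and a $C^1$ curve $X$, define

$$\mathcal M^W_t[X]=W_t(X_t)-\int_0^t(\dot X_r\cdot\nabla)W_r(X_r)\,dr. \tag{2.4}$$

If $X$ is adapted, integration by parts gives $\mathcal M_t^W[X]=\sum_k\int_0^ta_k(X_r)\,d\beta^k_r$ a.s.

Let $B$ be a $d$-dimensional Brownian motion on an auxiliary probability space, with expectation $\mathbb E'$. Put

$$h=h(B)=1+\sup_{t\le T}|B_t|^6 .$$

All moments of $h$ are finite. For a tame field $E$, the *characteristic* with data $(B,x,v)$ is the solution of

$$X_t=x+\int_0^tV_r\,dr,\qquad V_t=v+\int_0^t\big(E_r(X_r)-\nu V_r\big)dr+\sqrt{2\nu}B_t+\mathcal M^W_t[X]. \tag{2.5}$$

The Doss–Sussmann substitution $U_t=V_t-W_t(X_t)$ gives

$$dU=\big(E(X)-\nu V-(V\cdot\nabla)W(X)\big)dt+\sqrt{2\nu}\,dB. \tag{2.6}$$

Thus $(X,U-\sqrt{2\nu}B)$ solves an ODE whose vector field is locally log-Lipschitz, grows at most linearly, and has divergence $-d\nu$. Consequently (2.5) defines homeomorphisms $\Phi_t^B$ of $\mathbb T^d\times\mathbb R^d$ which multiply volume by $e^{-d\nu t}$. The volume formula follows by mollifying $E$. We write

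$$\Phi^B_{t\#}g=e^{d\nu t}g\circ(\Phi_t^B)^{-1},\qquad f^E_t=\mathbb E'\,\Phi^B_{t\#}f_0 .$$

**Lemma 1.** *Let $\tau$ be a bounded stopping time and let $f_0\in L^1\cap L^2$ be $\mathcal F_0$-measurable.*

*(i) If $E$ is progressively measurable and a.s. tame on $[0,\tau]$, then $f^E$ solves (1.2) on $[0,\tau]$ with $E$ in place of $E[f]$.*

*(ii) Every bounded-density solution $f$ on $[0,\tau]$ equals $f^E$ with $E=E[f]$.*

*Proof.* For (i), apply Itô's formula to $\varphi(X_t,V_t)$ with $\varphi\in C_c^\infty$. Then integrate against $f_0$ and take $\mathbb E'$.

For (ii), we may assume by localization that $\|f_t\|_*$ is bounded. Then $f$ is an Itô process in the dual of $H^2_2$. The function $\varphi_t(x,v)=\varphi(x,v-W_t(x))$ is an Itô process in $H^2_2$, with

$$d\varphi_t=-\sum_kD_k\varphi_t\,d\beta^k+\tfrac12\sum_kD_k^2\varphi_t\,dt .$$

Since $D_k$ is skew-adjoint, all noise terms cancel in the product rule for $\langle f_t,\varphi_t\rangle$. Hence $g_t(x,u)=f_t(x,u+W_t(x))$ a.s. solves

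$$\partial_tg+\operatorname{div}_{x,u}(bg)=\nu\Delta_ug,\qquad b=\big(v,\;E-\nu v-(v\cdot\nabla)W\big)\big|_{v=u+W}. \tag{2.7}$$

By (2.6), the same shift of $f^E$ also solves (2.7).

The difference $\tilde g$ of these two solutions lies in $L^\infty_t(L^1\cap L^2)$ and has zero initial value. Since $b\in L^\infty_tH^1_{\rm loc}$, the commutator of $\operatorname{div}(b\,\cdot)$ with a mollifier, applied to $\tilde g$, tends to zero in $L^1_{\rm loc}$ [DL, Lemma II.1]. It follows that

$$\partial_t|\tilde g|+\operatorname{div}(b|\tilde g|)\le\nu\Delta_u|\tilde g| .$$

Test this with a smooth cutoff to $|u|\le R$. As $|b|\le C\langle u\rangle$, the errors vanish when $R\to\infty$. So $\tilde g=0$. ∎

### Velocity bounds

Let $X$ be a $C^1$ curve and let $\Sigma\ge\max(1,\sup|\dot X|)$. From (2.4),

$$\mathcal M^W_t[X]-\mathcal M^W_s[X]=(W_t-W_s)(X_t)-\int_s^t(\dot X_r\cdot\nabla)(W_r-W_s)(X_r)\,dr .$$

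This has size at most $2\Lambda\Sigma^{-1/3}$ when $|t-s|\le1/\Sigma$. Subdividing a general interval gives

$$|\mathcal M^W_t[X]-\mathcal M^W_s[X]|\le2\Lambda\big(1+\Sigma^{2/3}|t-s|\big). \tag{2.8}$$

For a characteristic, put $J=\int_0^{T_1}|E_t(X_t)|\,dt$. Variation of constants in (2.5) gives

$$\sup_t|V_t-e^{-\nu t}v|\le2\Big(J+\sqrt{2\nu}\,h^{1/6}+\sup_t|\mathcal M^W_t[X]|\Big). \tag{2.9}$$

**Lemma 2.** *With $C=C(\nu,T,\Lambda)$, every characteristic satisfies, for $s\le t\le T_1$,*

$$|V_t-e^{-\nu t}v|\le C\big(J+h+|v|^{2/3}\big),$$

$$|V_t-V_s|\le\int_s^t|E_r(X_r)|\,dr+Ch^{1/6}+C(J+h+|v|)(t-s).$$

*Proof.* Let $\Sigma=1+\sup|V_t|$. By (2.8) and (2.9), $\Sigma\le|v|+C(J+h+\Sigma^{2/3})$. Therefore $\Sigma\le C(J+h+|v|)$. Insert this into (2.8), (2.9) and (2.5). ∎

## 3. The a priori bound on the field

In this section $W$ is a fixed path satisfying (2.3). For $n\in\mathbb Z^d$, let $F_n$ be the supremum of $f_0$ on $\mathbb T^d\times(n+[0,1)^d)$. We assume that $f_0\ge0$ satisfies one of the following.

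- **(D1)** $f_0\le M_0\langle v\rangle^{-p}$ with $p>d$.
- **(D2)** $\sum_n\langle n\rangle^{d+1}F_n^2\le M_0^2$.

Throughout this section, constants depend only on $d,\nu,T,\Lambda,M_0,p$. Either assumption implies

$$\|f_0\|_1+\|f_0\|_\infty\le C,\qquad\|f_01_{|v|>N}\|_2\le CN^{-d/2}\quad(N\ge1). \tag{3.1}$$

**Proposition 3.** *There is a constant $C_*$ with the following property. If $T_1\le T$, $E$ is tame, and $E=E[f^E]$ on $[0,T_1]$, then $\sup_{t\le T_1}\|E_t\|_\infty\le C_*$.*

Fix $\varepsilon=1/240$.

### 3.1 Very fast particles

**Lemma 4.** *Let $Q\ge1$. Suppose every characteristic has $J\le(1+T)(Q+h+|v|^{1-\varepsilon})$. Then the field generated by $\mathbb E'\Phi^B_{t\#}(f_01_{|v|>Q})$ is bounded by a constant independent of $Q$.*

*Proof.* Let $R=2^jQ$ with $j\ge0$, and let $g=\Phi^B_{t\#}(f_01_{R<|v|\le2R})$. By Lemma 2, the characteristics involved satisfy

$$|V_t-e^{-\nu t}v|\le\Delta:=Ch(Q+R^{1-\varepsilon}),\qquad|V_t|\le ChR .$$

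Under (D1), $\|E[g]\|_\infty\le C\|\rho[g]\|_\infty\le Ch^dR^{d-p}$.

Under (D2), we have $\|g\|_2^2\le CR^{-d-1}$ and

$$g(x,w)^2\le C\sum_{\langle n\rangle\ge cR}F_n^2\,1_{\{|w-e^{-\nu t}n|\le C\Delta\}} .$$

Hence $\sup_x\int g^2\,dw\le C\Delta^dR^{-d-1}$. Cauchy–Schwarz on $|w|\le ChR$ gives

$$\|\rho[g]\|_2\le Ch^{d/2}R^{-1/2},\qquad\|\rho[g]\|_\infty\le Ch^{d/2}R^{-1/2}\Delta^{d/2}.$$

By (2.2),

$$\|E[g]\|_\infty\le Ch^{d/2}R^{-1/2}\Delta^{d/6}\le Ch^2(2^{-j}+2^{-\varepsilon j})^{1/2}.$$

In both cases, sum over $j$ and take $\mathbb E'$. ∎

**Proof of Proposition 3 for $d\le2$.** Put $Q(t)=1+\int_0^t\|E_r\|_\infty\,dr$, and apply Lemmas 2 and 4 on $[0,t]$. Particles starting with $|v|\le Q(t)$ have speed at most $ChQ(t)$, so their density is at most $CQ(t)^d$. By (2.2), $Q'\le C+CQ^{d-1}\le CQ$. Grönwall's lemma concludes. ∎

From now on in this section, $d=3$.

### 3.2 Encounters on the torus

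Let $L\ge2$ and $P\ge1$. A $C^1$ curve $Y$ is *$(P,L)$-regular* on an interval $I$ if

$$|\dot Y_t|\le PL^6,\qquad|\dot Y_t-\dot Y_{t'}|\le PL\qquad(t,t'\in I).$$

In time $L^{-5}$ such a curve may cross the torus about $PL$ times.

**Lemma 5.** *Let $I\subset[0,T_1]$ have left endpoint $s$ and length at most $L^{-5}$. Fix $B$, let $0\le g_0\le f_0$, and put $g_t=\Phi^B_{t\#}g_0$. Suppose that $Y$ and all characteristics starting in $\{g_0>0\}$ are $(P,L)$-regular on $I$. Then*

$$\int_I|E[g_t](Y_t)|\,dt\le CP^4\Big(L^{-2}+L^{-5/2}(\log L)^{3/2}\,\|(L+|v|)g_s\|_2\Big). \tag{3.2}$$

*Proof.* **Step 1: reduction.** We must bound $\int_I\iint g_t(x,v)|x-Y_t|^{-2}\,dx\,dv\,dt$. At each time, three regions are harmless.

- The region $|x-Y_t|\ge L^{-3/2}$ contributes at most $CL^3$, by the mass bound.
- The region $|v-\dot Y_t|\le4PL$ contributes at most $CP^3L^3$, since $g_t\le C$.
- The region $|x-Y_t|\le L^{-18}$ contributes at most $CP^3$, since $\rho[g_t]\le CP^3L^{18}$.

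After integration in time they give $CP^3L^{-2}$.

For $z\in\mathcal A:=\{g_0>0\}$, let $(X,V)$ be the characteristic starting at $z$, and set

$$\vartheta_r(z)=\big|\{t\in I:\ |X_t-Y_t|\le r,\ |V_t-\dot Y_t|>4PL\}\big| .$$

The rest of the integral is at most $C\sum_rr^{-2}\int g_0\vartheta_r\,dz$. Here $r$ runs over the $O(\log L)$ numbers $2^{-i}L^{-3/2}\ge L^{-18}$, $i\ge0$.

**Step 2: counting encounters.** For $u\ne0$ define

$$\mathfrak n(u)=\#\big\{n\in2\pi\mathbb Z^3:\ 0<|n|\le4PL,\ \operatorname{dist}(n,\mathbb Ru)\le4PL^{-3/2}\big\},$$

$$\Psi(u)=\frac1{|u|}+\min\Big\{L^{-5},\frac{\mathfrak n(u)}{|u|}\Big\}.$$

Let $t\in I$ be any time at which $u=V_t-\dot Y_t$ satisfies $|u|>4PL$. We claim that

$$\vartheta_r(z)\le4r\,\Psi(u). \tag{3.3}$$

Lift $X-Y$ to a curve $Z$ in $\mathbb R^3$. Throughout $I$ we have $|\dot Z-u|\le2PL\le|u|/2$. So $Z$ advances in the direction of $u$ with speed at least $|u|/2$. It therefore spends time at most $4r/|u|$ in any ball of radius $r$.

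Consider the balls of radius $r$ centred on $2\pi\mathbb Z^3$. They are more than $4$ apart, and $Z$ has length at most $\frac32|u|L^{-5}$. So $Z$ visits at most $1+|u|L^{-5}$ of them.

Moreover, if $Z$ visits two of them at times $t_1,t_2$, the difference $n$ of their centres satisfies

$$|n|\le2r+2PL\le4PL,\qquad|n-(t_2-t_1)u|\le2r+2PL^{-4}\le4PL^{-3/2}.$$

So $Z$ also visits at most $1+\mathfrak n(u)$ balls. This proves (3.3).

**Step 3: few directions return.** We claim that, for $|a|\le PL^6$,

$$\int_{|v|\le PL^6}\frac{\Psi(v-a)}{(L+|v|)^2}\,dv\le CP^5\log L. \tag{3.4}$$

The mean of $|v-a|^{-1}$ over the sphere $|v|=R$ is at most $1/R$. So the first term of $\Psi$ contributes at most $C\log(1+PL^5)$. On $|v|\le L^5$, bound the second term by $L^{-5}$; this contributes at most $C$.

For the remaining region, note that the proportion of unit vectors $e$ with $\operatorname{dist}(n,\mathbb Re)\le\eta$ is at most $\eta^2/|n|^2$. The function $\mathfrak n$ depends only on the direction of $u$, and its spherical mean is at most

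$$\sum_{0<|n|\le4PL}\frac{16P^2L^{-3}}{|n|^2}\le CP^3L^{-2}.$$

Thus the region $|v|>L^5$ contributes at most

$$L^{-10}\int_{|u|\le2PL^6}\frac{\mathfrak n(u)}{|u|}\,du\le CL^{-10}\cdot P^3L^{-2}\cdot P^2L^{12}=CP^5 .$$

This proves (3.4).

**Step 4: conclusion.** Write one factor of $\vartheta_r^2$ as a time integral, and bound the other by (3.3). Use $L+|V_t|\le2P(L+|V_s|)$, and change variables from $z$ to $(X_t,V_t)$. By (3.4),

$$\int_{\mathcal A}\frac{\vartheta_r^2\,dz}{(L+|V_s|)^2}\le CP^2r\int_I\int_{|x-Y_t|\le r}\int_{|v|\le PL^6}\frac{\Psi(v-\dot Y_t)}{(L+|v|)^2}\,dv\,dx\,dt\le CP^7r^4L^{-5}\log L .$$

Cauchy–Schwarz now gives

$$r^{-2}\int g_0\vartheta_r\,dz\le CP^{7/2}L^{-5/2}(\log L)^{1/2}\|(L+|v|)g_s\|_2 .$$

Summing over $r$ proves (3.2). ∎

### 3.3 Proof of Proposition 3 for $d=3$

Given $Q\ge1$, attach to the characteristic with data $(B,x,v)$ the numbers

$$q=Q+h+|v|^{1-\varepsilon},\qquad S=Q+h+|v| .$$

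They satisfy $S^{1-\varepsilon}\le q\le2S$. Call $Q$ *admissible* if

$$\int_I|E_t(X_t)|\,dt\le q^{1/6}+q|I| \tag{3.5}$$

for every characteristic and every interval $I\subset[0,T_1]$. Since $E$ is bounded, all large $Q$ are admissible. We show that, above a threshold depending only on the fixed constants, admissibility of $Q$ implies that of $Q/2$.

Let $Q\ge64$ be admissible. Then $J\le(1+T)q$, so Lemma 4 applies. Lemma 2 gives

$$|V_t|\le CS,\qquad|V_t-V_s|\le C\big(S^{1/6}+S|t-s|\big). \tag{3.6}$$

Put $N=Q^{17/30}$ and split the datum into a core, a middle part and a tail:

$$f_0^{\rm c}=f_01_{|v|\le N},\qquad f_0^{\rm m}=f_01_{N<|v|\le Q},\qquad f_01_{|v|>Q}.$$

Let $f^{\rm c}_t=\mathbb E'\Phi^B_{t\#}f_0^{\rm c}$, $E^{\rm c}=E[f^{\rm c}]$ and $E^{\rm o}=E-E^{\rm c}$.

**Step 1: the outer field.** Let $X^*$ be any characteristic, and let $S_*$ be its value of $S$. Put $L=S_*^{1/6}\ge Q^{1/6}$. Let $I$ be an interval with left endpoint $s$ and $|I|\le L^{-5}$.

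A characteristic with path $B$ and $|v|\le Q$ has $S\le3hQ\le3hS_*$. By (3.6), all such characteristics, and $X^*$ itself, are $(Ch,L)$-regular on $I$. So Lemma 5 applies to the core and to the middle part, with $P=Ch(B)$.

For the middle part, (3.1) and (3.6) give

$$\|(L+|v|)\Phi^B_{s\#}f_0^{\rm m}\|_2\le Ch(L+Q)N^{-3/2}\le ChLQ^{5/6}N^{-3/2}=ChLQ^{-1/60}.$$

Apply Lemma 5 with $(\log L)^{3/2}\le CS_*^\varepsilon$, take $\mathbb E'$, and add the tail using Lemma 4. Since $S_*\ge Q$, we obtain

$$\int_I|E^{\rm o}_t(X^*_t)|\,dt\le C\big(S_*^{-1/3}+S_*^{-1/4+\varepsilon}Q^{-1/60}+S_*^{-5/6}\big)\le CQ^{-4/15+\varepsilon}. \tag{3.7}$$

**Step 2: the energy of the core.** Write $\mathcal I[\,\cdot\,]=\mathbb E'\int(\cdot)f_0^{\rm c}\,dz$ for the integral over core characteristics. Put $K(t)=\mathcal I[|V_t|^2]$ and $\bar K=\sup_{t\le T_1}K(t)$. We claim that

$$\bar K^{1/2}\le CQ^{17/30+\varepsilon}. \tag{3.8}$$

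By (3.6), $\bar K$ is finite, and the density $\rho^{\rm c}$ and current $j^{\rm c}$ of $f^{\rm c}$ are bounded. The continuity equation $\partial_t\rho^{\rm c}+\operatorname{div}j^{\rm c}=0$ therefore gives

$$\mathcal I[V\cdot E^{\rm c}(X)]=\int j^{\rm c}\cdot E^{\rm c}\,dx=\frac\kappa2\frac d{dt}\|E^{\rm c}\|_2^2 .$$

Since $0\le f^{\rm c}\le C$, the usual interpolation gives $\|\rho^{\rm c}\|_{5/3}\le CK^{3/5}$. With the mass bound and Sobolev's inequality, this yields

$$\|E^{\rm c}\|_2^2\le C\|\rho^{\rm c}\|_{6/5}^2\le CK^{1/2},\qquad\int\rho^{\rm c}|E^{\rm c}|\,dx\le C\|\rho^{\rm c}\|_{3/2}^2\le CK .$$

Apply Itô's formula in $B$ to $|U|^2$, using (2.6), and then apply $\mathcal I$. Decompose

$$U\cdot E=V\cdot E^{\rm c}-W\cdot E^{\rm c}+U\cdot E^{\rm o}.$$

Since $\|W_t\|_{C^1}\le C$ and $K(0)\le CN^2$, we find

$$K(t)\le C\Big(N^2+K(t)^{1/2}+\int_0^tK\,dr+\mathcal H\Big),\qquad\mathcal H=\mathcal I\Big[\int_0^{T_1}|U_t||E^{\rm o}_t(X_t)|\,dt\Big].$$

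By Young's inequality and Grönwall's lemma, $\bar K\le C(N^2+\mathcal H)$.

To bound $\mathcal H$, partition $[0,T_1]$ into at most $CQ^{5/6}$ intervals $I_j=[t_j,t_{j+1}]$ of length at most $Q^{-5/6}$. A core characteristic has $S\le3hQ$, so $I_j$ splits into at most $Ch$ intervals of length at most $S^{-5/6}$. By (3.7) and (3.6),

$$\int_{I_j}|E^{\rm o}_t(X_t)|\,dt\le ChQ^{-4/15+\varepsilon},\qquad\sup_{I_j}|U_t|\le|V_{t_j}|+ChQ^{1/6}.$$

Cauchy–Schwarz and $\frac56-\frac4{15}=\frac{17}{30}$ give

$$\mathcal H\le CQ^{17/30+\varepsilon}\big(\bar K^{1/2}+Q^{1/6}\big).$$

Since $N=Q^{17/30}$, this proves (3.8).

**Step 3: the core field.** Let $X^*$, $L$ and $I$ be as in Step 1. Since $0\le\Phi^B_{s\#}f_0^{\rm c}\le C$,

$$\mathbb E'\|(L+|v|)\Phi^B_{s\#}f_0^{\rm c}\|_2^2\le C(L^2+\bar K)\le CS_*^{2(17/30+\varepsilon)} .$$

Lemma 5 and Cauchy–Schwarz in $B$ give

$$\int_I|E^{\rm c}_t(X_t^*)|\,dt\le C\big(S_*^{-1/3}+S_*^{-5/12+17/30+2\varepsilon}\big)\le CS_*^{1/6-2\varepsilon},$$

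because $\frac{17}{30}-\frac5{12}=\frac16-4\varepsilon$. By (3.7), the same bound holds for the full field $E$.

**Step 4: closing the argument.** An arbitrary interval $I$ splits into at most $1+S_*^{5/6}|I|$ intervals of length at most $S_*^{-5/6}$. With $q_*$ the value of $q$ for $X^*$, we get

$$\int_I|E_t(X^*_t)|\,dt\le CS_*^{-2\varepsilon}\big(S_*^{1/6}+S_*|I|\big)\le C_1Q^{-\varepsilon}\big(q_*^{1/6}+q_*|I|\big).$$

Choose $Q_0\ge64$ with $C_1Q_0^{-\varepsilon}\le\frac12$. Halving $Q$ reduces $q_*$ by a factor of at most $2$. So if $Q\ge Q_0$ is admissible, then $Q/2$ is admissible. Starting from $2^jQ_0$ with $j$ large, we conclude that $Q_0$ is admissible.

By (3.6), the particles starting with $|v|\le Q_0$ then have density at most $C\,\mathbb E'(hQ_0)^3$, so their field is bounded. Lemma 4 bounds the field of the others. ∎

## 4. Proof of Theorem B

We use the $L^1$ comparison of flows familiar from the two-dimensional Euler equations [MP, BFM].

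If $E$ is tame, $|E|\le A$, and (2.3) holds, then Lemma 2 gives $\langle V_t\rangle\le Ch\langle v\rangle$. Hence

$$0\le f^E_t\le C(A,\Lambda,T,\nu,M_0,p)\,\langle v\rangle^{-p}. \tag{4.1}$$

Also $f^E$ is weakly continuous in $L^2$. Its density is bounded and weakly continuous, so $E[f^E]$ is jointly continuous.

**Stability.** Let $\tau\le T$ be a stopping time, and let $E^1,E^2$ be progressively measurable fields. Assume that on $[0,\tau]$ their sup norms, their log-Lipschitz constants and the densities $\rho[f^{E^i}]$ are bounded by a deterministic constant. Let $Z^i=(X^i,V^i)$ be the characteristics with the same data, lifted to $\mathbb R^{2d}$. Put

$$\delta(t)=\mathbb E\,\mathbb E'\!\int|Z^1_{t\wedge\tau}-Z^2_{t\wedge\tau}|f_0\,dz,\qquad e(t)=\mathbb E\big[1_{t\le\tau}\|E^1_t-E^2_t\|_{L^1}\big].$$

The initial data and $B$ cancel in $Z^1-Z^2$, and the fields and noise coefficients are bounded. So $\delta\le C$.

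Apply Itô's formula to $(\eta+|Z^1-Z^2|^2)^{1/2}$ and let $\eta\downarrow0$. By (1.1), the Itô correction is at most $C|Z^1-Z^2|$. Also

$$|E^1(X^1)-E^2(X^2)|\le C\ell(|X^1-X^2|)+|E^1-E^2|(X^2).$$

Jensen's inequality and the density bound give the first estimate below. The second follows from (2.1) and Jensen's inequality:

$$\delta(t)\le C\int_0^t\big(\ell(\delta)+e\big)dr,\qquad\mathbb E\big[1_{t\le\tau}\|E[f_t^{E^1}]-E[f_t^{E^2}]\|_{L^1}\big]\le C\ell(\delta(t)). \tag{4.2}$$

**Uniqueness.** Let $f^1,f^2$ be bounded-density solutions. Stop them when $\|f^1_t\|_*+\|f^2_t\|_*$ first exceeds a large number $R$. By Lemma 1(ii) and (4.2), $\delta(t)\le C\int_0^t\ell(\delta)\,dr$. Osgood's lemma gives $\delta=0$. Now let $R\to\infty$. The same proof applies to solutions defined up to a stopping time.

**Existence.** Fix $T$ and $\Lambda$. Let $\tau$ be the minimum of $T$ and the first time $t$ at which the $C^{1/3}([0,t];C^1)$ seminorm of $W$ exceeds $\Lambda$. Choose $A>\max(C_*,\|E[f_0]\|_\infty)$, with $C_*$ from Proposition 3. Let $\Pi$ be the projection of $\mathbb R^d$ onto the closed ball of radius $A$. On $[0,\tau]$ define

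$$E^0=0,\qquad E^{n+1}=\Pi E[f^{E^n}].$$

By (4.1), the hypotheses of (4.2) hold uniformly in $n$. Let $\delta_{n,l}$ be the function $\delta$ for the pair $(E^n,E^l)$. Since $\Pi$ is $1$-Lipschitz,

$$\delta_{n,l}(t)\le C\int_0^t\big(\ell(\delta_{n,l})+\ell(\delta_{n-1,l-1})\big)dr .$$

Fatou's lemma and Osgood's lemma give $\limsup_{n,l\to\infty}\delta_{n,l}=0$.

By (4.2) and equicontinuity in $x$, the sequence $E^n$ is Cauchy in $L^1(\{t\le\tau\},\,d\mathbb P\,dt;\,C(\mathbb T^d))$. Its limit $E$ has a progressively measurable version obeying the same bounds. Applying (4.2) in the same way to the pairs $(E^n,E)$ shows that $E=\Pi E[f^E]$ almost everywhere. We take the right-hand side as our version of $E$, which does not change the flow.

The continuous function $t\mapsto\|E[f^E_t]\|_\infty$ starts below $A$. Up to the first time it reaches $A$ we have $E=E[f^E]$, so Proposition 3 bounds it by $C_*<A$. Hence it never reaches $A$. By Lemma 1(i), $f^E$ solves (1.2) on $[0,\tau]$.

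Finally, $\mathbb P(\tau=T)\to1$ as $\Lambda\to\infty$. By uniqueness, these solutions patch together to a global one. Positivity and decay follow from (4.1). ∎

## 5. Proof of Theorem A

The hypotheses give $\sigma\ge3$, $\sigma>d$, $m\ge d+1$, condition (1.1), and $\sum_k\|a_k\|^2_{W^{\sigma,\infty}}<\infty$. Fix $T$. In this section "bounded" means almost surely bounded on $[0,\xi\wedge T)$, and constants may be random unless stated otherwise.

### Step 1: the field is bounded

Since $\sigma>d$, Sobolev embedding on the $2d$-dimensional cells $\mathbb T^d\times(n+[0,1)^d)$ shows that $f_0$ satisfies (D2). Also $\|f\|_*\le C\|f\|_{H^2_m}$. So Lemma 1(ii) gives $f=f^E$ with $E=E[f]$ on each $[0,\tau_n\wedge T]$. By Proposition 3, $\|E_t\|_\infty$ is bounded.

### Step 2: a bound uniform in $x$

Put $\mu_0=d+\frac12$. We show that

$$\sup_x\int f_t(x,v)^2\langle v\rangle^{\mu_0}dv\quad\text{is bounded.} \tag{5.1}$$

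The displacement $|v|^{2/3}$ allowed by Lemma 2 is too large for this, so we pass to moving frames.

Let $\zeta_t=\int_0^te^{-\nu r}dr$. For $n\in\mathbb Z^d$ define

$$W^n_t(x)=\mathcal M^W_t[x+n\zeta]=\sum_k\int_0^ta_k(x+n\zeta_r)\,d\beta^k_r .$$

This is a Gaussian process in $H^4$, and

$$\mathbb E\|W^n_t-W^n_s\|_{H^4}^2=|t-s|\sum_k\|a_k\|^2_{H^4}.$$

Let $\Lambda_n$ be $1$ plus its $C^{1/3}([0,T];C^1)$ seminorm. By Kolmogorov's criterion, every moment of $\Lambda_n$ is bounded uniformly in $n$. By Borel–Cantelli, a.s. $\Lambda_n^3\le C\langle n\rangle^{1/6}$ for all $n$.

For every $C^1$ curve $X$ we have the pathwise identity

$$\mathcal M^W[X]=\mathcal M^{W^n}[X-n\zeta].$$

Indeed, if $W$ is smooth in time, both sides equal $\int_0^t(\partial_rW_r)(X_r)\,dr$. The general case follows by approximating $W$ in $C([0,T];C^2)$.

Take a characteristic on a compact interval $[0,T_1]\subset[0,\xi\wedge T)$, with $v\in n+[0,1)^d$. Put $\Sigma=1+\sup_t|V_t-e^{-\nu t}n|$. Apply (2.8) to $W^n$ and $X-n\zeta$, and use (2.9) and Step 1. This gives $\Sigma\le C(h+\Lambda_n\Sigma^{2/3})$. Hence

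$$\Sigma\le C(h+\Lambda_n^3)\le\Delta_n:=Ch\langle n\rangle^{1/6},$$

with $C$ independent of $T_1$. By Jensen's inequality,

$$f_t(x,w)^2\le C\,\mathbb E'\sum_nF_n^2\,1_{\{|w-e^{-\nu t}n|\le\Delta_n\}} .$$

So the quantity in (5.1) is at most

$$C\,\mathbb E'\sum_nF_n^2\Delta_n^d(\langle n\rangle+\Delta_n)^{\mu_0}\le C\sum_nF_n^2\langle n\rangle^{d/6+\mu_0}.$$

This is finite by (D2), since $d/6+\mu_0\le d+1$. This proves (5.1). In particular, $\|\rho_t\|_\infty$ is bounded.

### Step 3: a logarithmic energy inequality

**Lemma 6.** *Let $0\le s\le\sigma-1$ be an integer and let $0\le\mu\le m$. Put $y=\|f\|_{H^s_\mu}$ and*

$$\mathcal C=\sum_{j\ge1,\ j+l\le s}\big\||\nabla_x^jE|\,|\nabla_v\nabla^l_{x,v}f|\big\|_{L^2_\mu}.$$

*Then, for $t<\xi$ and with a deterministic constant $C$,*

$$\log(e+y_t^2)\le\log(e+y_0^2)+C\int_0^t\Big(1+\|E\|_\infty+\frac{\mathcal C}{1+y}\Big)dr+\mathcal N_t, \tag{5.2}$$

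*where $\mathcal N$ is a continuous local martingale on $[0,\xi)$ with $d\langle\mathcal N\rangle\le C\,dt$. In particular, $\mathcal N$ is a.s. bounded on $[0,\xi\wedge T)$.*

*Proof.* For $R\ge1$ put $\chi=\langle v\rangle^{\mu/2}\langle v/R\rangle^{-1}$. Then $|\nabla^i\chi|\le C\langle v\rangle^{-i}\chi$ for $i=1,2$, uniformly in $R$. The vector $\mathbf f=(\chi\partial^\gamma f)_{|\gamma|\le s}$ is continuous in $H^1$. It has drift in $H^{-1}$ and noise coefficients in $\ell^2(L^2)$. So Itô's formula for $\|\mathbf f\|_2^2$ holds [KR].

The commutators of $\partial^\gamma$ with $v\cdot\nabla_x$ and with the Fokker–Planck operator have constant coefficients and order at most $|\gamma|$. After integration by parts, and discarding the dissipation, the terms not involving the noise contribute at most

$$C(1+\|E\|_\infty)\|\mathbf f\|_2^2+C\,\mathcal C\,\|\mathbf f\|_2 .$$

The noise terms cancel to top order, as in [BP, Lemma 3.1]. Indeed, Leibniz's rule gives $(\chi\partial^\gamma D_kf)_\gamma=(D_k+\Theta_k)\mathbf f$, where the matrix $\Theta_k(x,v)$ satisfies

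$$|\Theta_k|^2+|D_k\Theta_k|\le C\|a_k\|^2_{W^{s,\infty}} .$$

Put $\Xi_k=\Theta_k+\Theta_k^\top$. Since $D_k$ is skew-adjoint, the Itô terms for the index $k$ equal

$$\langle(D_k+\Theta_k)^2\mathbf f,\mathbf f\rangle+\|(D_k+\Theta_k)\mathbf f\|_2^2=-\tfrac12\langle(D_k\Xi_k)\mathbf f,\mathbf f\rangle+\langle\Theta_k\mathbf f,\Xi_k\mathbf f\rangle .$$

Their sum is at most $C\|\mathbf f\|_2^2$. The martingale term is $-\sum_k\langle\Xi_k\mathbf f,\mathbf f\rangle\,d\beta^k$, and its bracket is at most $C\|\mathbf f\|_2^4\,dt$.

Apply Itô's formula to $\log(e+\|\mathbf f\|_2^2)$ and drop the nonpositive second-order term. Then let $R\to\infty$ on each $[0,\tau_n\wedge T]$, by dominated convergence for ordinary and stochastic integrals. This gives (5.2). The last assertion holds because a continuous local martingale converges wherever its bracket is finite. ∎

### Step 4: two derivatives

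Take $s=2$ and $\mu=\mu_0$ in Lemma 6. Since $\mu_0>d$, we have $\|\rho\|_{H^2}\le Cy$. As $H^2(\mathbb T^d)\subset C^{1/2}$ and $\rho$ is bounded, the standard logarithmic potential estimate gives

$$\|\nabla E\|_\infty\le C(1+\|\rho\|_\infty)\log(e+\|\rho\|_{C^{1/2}})\le C\log(e+y^2).$$

So the terms of $\mathcal C$ with $j=1$ are at most $Cy\log(e+y^2)$.

The only other term has $j=2$ and $l=0$. By the Calderón–Zygmund and Gagliardo–Nirenberg inequalities,

$$\|\nabla^2E\|_4\le C\|\nabla\rho\|_4\le C\|\rho\|_\infty^{1/2}\|\rho\|_{H^2}^{1/2}\le Cy^{1/2}.$$

Integration by parts in $v$ and (5.1) give, for almost every $x$,

$$\Big(\int|\nabla_vf|^2\langle v\rangle^{\mu_0}dv\Big)^2\le C\int\big(|\nabla_vf|^2+|\nabla_v^2f|^2\big)\langle v\rangle^{\mu_0}dv .$$

Thus $\|\langle v\rangle^{\mu_0/2}\nabla_vf\|_{L^4_xL^2_v}\le Cy^{1/2}$. By Hölder's inequality, the term with $j=2$ is at most $Cy$.

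We have shown that $\mathcal C\le Cy\log(e+y^2)$. Grönwall's lemma, applied pathwise to (5.2), shows that $\|f\|_{H^2_{\mu_0}}$ is bounded. Hence $\|E\|_{H^3}$ is bounded.

### Step 5: higher derivatives

Take $\mu=m$. We show by induction on $s=0,\dots,\sigma-1$ that $y=\|f\|_{H^s_m}$ is bounded.

At stage $s$, the norm $\|E\|_{H^{\max(3,s)}}$ is bounded. For $s\le3$ this is Step 4. For $s\ge4$ it follows from $\|E\|_{H^s}\le C\|f\|_{H^{s-1}_m}$. We estimate the terms of $\mathcal C$ by Hölder's inequality in $x$ and the embeddings $H^1_x\subset L^4_x$ and $H^2_x\subset L^\infty_x$.

- For $j=1$, the term is at most $C\|\nabla E\|_\infty\|f\|_{H^{l+1}_m}$.
- For $j=2$, it is at most $C\|\nabla^2E\|_4\|f\|_{H^{l+2}_m}$.
- For $j\ge3$, it is at most $C\|\nabla^jE\|_2\|f\|_{H^{l+3}_m}$.

Since $j+l\le s$, each of these is at most $Cy$. By (5.2), $y$ is bounded.

Finally, $s_0\le\sigma-1$ and $m_0\le m$. So $\|f\|_{H^{s_0}_{m_0}}$ is a.s. bounded on $[0,\xi\wedge T)$. By (1.3), $\xi>T$ a.s. Since $T$ was arbitrary, $\xi=\infty$ a.s. ∎
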